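\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pin}{\Pi_{\mathrm{in}}}
\newcommand{\Pout}{\Pi_{\mathrm{out}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Two-term asymptotics for sums of Dirichlet eigenvalues\\ by comparison with half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Dirichlet Laplacian on a bounded open set with $C^{1,\alpha}$ boundary, Frank and Geisinger found the first two terms in the semiclassical expansion of the sum of the negative eigenvalues of $-h^2\Delta-1$, with remainder $O(h^{-d+1+\alpha/(2+\alpha)})$. We give a short proof of their theorem, with the same remainder. It rests on one inequality, which says that the local energy is almost monotone in the domain. No localized operators, multiscale partition of unity or straightening of the boundary are needed.
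\end{abstract}

\noindent\emph{Keywords:} Dirichlet Laplacian; Weyl asymptotics; Domain monotonicity.

\section{Introduction and main result}

\subsection{Introduction}

Throughout, $d\geq2$ and $\Omega\subset\R^d$ is open and bounded. For any open set $U\subset\R^d$ we write $-\Delta_U$ for the Dirichlet Laplacian, whose form domain is $H^1_0(U)$, and we put
$$
H_U=-h^2\Delta_U-1\,,\qquad h>0\,.
$$
If $\lambda_1\leq\lambda_2\leq\dots$ are the eigenvalues of $-\Delta_\Omega$ and $t_\pm=\max(\pm t,0)$, then
$$
\tr(H_\Omega)_-=\sum_k(1-h^2\lambda_k)_+\,.
$$
Our subject is the expansion
\begin{equation}\label{eq:weyl}
\tr(H_\Omega)_-=L_d\,|\Omega|\,h^{-d}-\frac14L_{d-1}\,|\partial\Omega|\,h^{-d+1}+o(h^{-d+1})\,,\qquad h\to0+\,,
\end{equation}
in which $|\Omega|$ is the volume, $|\partial\Omega|$ is the surface area, and
$$
L_d=\frac1{(2\pi)^d}\int_{\R^d}(1-|\xi|^2)_+\,d\xi\,.
$$

The first term comes from Weyl's law for the counting function \cite{Weyl12}. The second was predicted by Weyl \cite{Weyl13}. For smooth sets whose periodic billiard trajectories have measure zero, it follows from Ivrii's theorem \cite{Ivrii80}.

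Frank and Geisinger \cite{FG11} proved \eqref{eq:weyl} without microlocal analysis, for all sets with $C^{1,\alpha}$ boundary and with a power gain in the remainder. They cut $H_\Omega$ into operators $\phi H_\Omega\phi$ using the multiscale partition of unity of Solovej and Spitzer \cite{SS03}, and they straighten the boundary on each piece. This method was carried over to Robin conditions and $C^1$ boundaries in \cite{FG12}. Frank and Larson \cite{FL20} combined it with a geometric construction of Brown \cite{Brown93} to prove \eqref{eq:weyl} for Lipschitz boundaries. In \cite{FL24} they added Tauberian arguments to reach Riesz means of every positive order.

For the heat trace there is an older and easier route, used by Kac \cite{Kac66} and Brown \cite{Brown93}: the heat kernel increases with the domain, so it can be squeezed between the kernels of model domains. The kernel of $(H_\Omega)_-$ obeys no maximum principle. We show that the same route is nevertheless open, because monotonicity holds up to a small error once the diagonal of this kernel is averaged against the square of a cutoff function.

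\subsection{Main result}

We write $\partial\Omega\in C^{1,\alpha}$ if, near each boundary point and in suitable Cartesian coordinates, $\Omega$ is the region above the graph of a function whose gradient is H\"older continuous with exponent $\alpha$. The following is the main theorem of \cite{FG11}.

\begin{theorem}\label{thm:main}
If $\partial\Omega\in C^{1,\alpha}$ with $0<\alpha\leq1$, then, as $h\to0+$,
$$
\tr(H_\Omega)_-=L_d\,|\Omega|\,h^{-d}-\frac14L_{d-1}\,|\partial\Omega|\,h^{-d+1}+O\big(h^{-d+1+\alpha/(2+\alpha)}\big)\,.
$$
\end{theorem}

Our contribution is the proof. We write the trace as the integral of a density and apply the partition of unity to this integral, where it costs nothing. One inequality, Proposition~\ref{pro:comp}, then takes the place of the localization estimate, the bulk estimate and the straightening lemma of \cite{FG11}, and it gives the upper and the lower bound alike. Its error arises only where the cutoff varies. The whole interior can therefore be treated in one piece, and a single length scale suffices.

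Besides basic Fourier analysis, we use only the fact that the Dirichlet heat kernel is bounded by the free one. With one more paragraph the argument also yields \eqref{eq:weyl} for Lipschitz boundaries.

\subsection{Strategy of the proof}

Let $U$ be $\Omega$, $\R^d$ or an open half-space. The \emph{energy density} $e_U(x)=(H_U)_-(x,x)$ is the diagonal of the integral kernel of $(H_U)_-$, extended by zero outside $U$. Explicitly, with orthonormal eigenfunctions $\psi_k$ of $-\Delta_\Omega$,
$$
e_\Omega(x)=\sum_k(1-h^2\lambda_k)_+|\psi_k(x)|^2\,,\qquad e_{\R^d}(x)=L_d\,h^{-d}\,,
$$
and for $x=(x',x_d)$ in $\R^d_+=\{x_d>0\}$,
\begin{equation}\label{eq:ehalf}
e_{\R^d_+}(x)=\frac1{(2\pi h)^d}\int_{\R^d}(1-|\xi|^2)_+\,2\sin^2(\xi_dx_d/h)\,d\xi\,.
\end{equation}
Other half-spaces are obtained by a rigid motion. Note that $\tr(H_\Omega)_-=\int e_\Omega\,dx$. Integrals in $x$ without a specified domain are over $\R^d$.

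The first proposition is the substitute for domain monotonicity.

\begin{proposition}\label{pro:comp}
Let each of $U$ and $V$ be $\Omega$, $\R^d$ or an open half-space. Let $\phi$ be a real Lipschitz function on $\R^d$ with compact support, and assume that $U\cap\supp\phi\subset V$. Then for all $h>0$
$$
\int\phi^2e_U\,dx\leq\int\phi^2e_V\,dx+C\,h^{-d+2}\int|\nabla\phi|^2\,dx\,,
$$
where $C$ depends only on $d$.
\end{proposition}

The second evaluates the explicit density \eqref{eq:ehalf}. With $d\sigma$ denoting surface measure, we abbreviate the two local Weyl terms by
$$
W_U(\phi)=L_d\,h^{-d}\int_U\phi^2\,dx-\frac14L_{d-1}\,h^{-d+1}\int_{\partial U}\phi^2\,d\sigma\,.
$$

\begin{proposition}\label{pro:half}
Let $\Pi$ be an open half-space, and let $\phi\in C^1_0(\R^d)$ be real and supported in a ball of radius $r$. Then for all $h>0$
$$
\Big|\int\phi^2e_\Pi\,dx-W_\Pi(\phi)\Big|\leq C\,r^{d-1}\,\|\nabla(\phi^2)\|_\infty\,h^{-d+2}\,,
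$$
where $C$ depends only on $d$.
\end{proposition}

We now deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<h\leq l\leq1$, with $l$ small in terms of $\Omega$. Constants $C$ may depend on $\Omega$, but not on $h$, $l$ or the index $z$ below. Put
$$
R(\phi)=\int\phi^2e_\Omega\,dx-W_\Omega(\phi)\,.
$$

\emph{Step 1: Partition of unity.}
Fix a real $\theta\in C_0^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}\theta(x-z)^2=1$. The function $\phi_z(x)=\theta(x/l-z)$ is supported in the cube $Q_z=lz+(-l,l)^d$, and
$$
\sum_z\phi_z^2=1\,,\qquad\sum_z|\nabla\phi_z|^2\leq C\,l^{-2}\,.
$$
Let $J$ be the set of $z$ for which $Q_z$ meets $\partial\Omega$. As $\partial\Omega$ is covered by finitely many bounded Lipschitz graphs, $\#J\leq Cl^{-d+1}$. We merge all interior cubes into the single cutoff
$$
\chi=\Big(\sum_{z:\,Q_z\subset\Omega}\phi_z^2\Big)^{1/2}\,.
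$$
Then $\chi^2+\sum_{z\in J}\phi_z^2=1$ on $\overline\Omega$, which gives the identity
\begin{equation}\label{eq:split}
\tr(H_\Omega)_--L_d\,|\Omega|\,h^{-d}+\frac14L_{d-1}\,|\partial\Omega|\,h^{-d+1}=R(\chi)+\sum_{z\in J}R(\phi_z)\,.
\end{equation}

\emph{Step 2: The interior.}
The function $\chi$ has compact support in $\Omega$. It is the Euclidean length of a vector with components $\phi_z$, so it is Lipschitz with constant $Cl^{-1}$. Outside $\bigcup_{z\in J}Q_z$, a set of volume at most $Cl$, it takes only the values $0$ and $1$, and so its gradient vanishes almost everywhere there. Thus $\int|\nabla\chi|^2dx\leq Cl^{-1}$. Since $W_\Omega(\chi)=\int\chi^2e_{\R^d}\,dx$, Proposition~\ref{pro:comp} for the pairs $(U,V)=(\Omega,\R^d)$ and $(\R^d,\Omega)$ gives
\begin{equation}\label{eq:bulk}
|R(\chi)|\leq C\,l^{-1}h^{-d+2}\,.
\end{equation}

\emph{Step 3: The boundary.}
Let $z\in J$, and let $\Pin$ and $\Pout$ be open half-spaces with
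$$
\Pin\cap Q_z\subset\Omega\cap Q_z\subset\Pout\,.
$$
Proposition~\ref{pro:comp} for the pairs $(\Pin,\Omega)$ and $(\Omega,\Pout)$ gives
$$
\int\phi_z^2e_{\Pin}\,dx-C(l/h)^{d-2}\leq\int\phi_z^2e_\Omega\,dx\leq\int\phi_z^2e_{\Pout}\,dx+C(l/h)^{d-2}\,.
$$
Evaluating the two outer integrals by Proposition~\ref{pro:half}, we obtain
\begin{equation}\label{eq:sandwich}
|R(\phi_z)|\leq C(l/h)^{d-2}+\max_{\Pi\in\{\Pin,\Pout\}}\big|W_\Pi(\phi_z)-W_\Omega(\phi_z)\big|\,.
\end{equation}

To choose the half-spaces, place the origin at a point of $Q_z\cap\partial\Omega$ and let the $x_d$-axis point along the inner normal. The cube lies in the ball $B=\{|x|<2\sqrt d\,l\}$. Because $\partial\Omega$ is compact and of class $C^{1,\alpha}$, we have $\Omega\cap B=\{x\in B:x_d>f(x')\}$ with a function $f$ satisfying
$$
|\nabla f|\leq Cl^\alpha\quad\text{and}\quad|f|\leq\delta:=Cl^{1+\alpha}\qquad\text{on }D=\{|x'|<2\sqrt d\,l\}\,.
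$$
Take $\Pin=\{x_d>\delta\}$ and $\Pout=\{x_d>-\delta\}$. Within $B$ these sets differ from $\Omega$ only in the slab $|x_d|\leq\delta$. Hence the volume integrals in $W_\Pi(\phi_z)$ and $W_\Omega(\phi_z)$ differ by at most $C\delta l^{d-1}\leq Cl^{d+\alpha}$. The surface integrals differ by at most
$$
\int_D\Big|\phi_z^2(x',\pm\delta)-\phi_z^2(x',f(x'))\sqrt{1+|\nabla f(x')|^2}\Big|\,dx'\leq Cl^{d-1}\big(\delta/l+l^{2\alpha}\big)\leq Cl^{d-1+\alpha}\,.
$$
Since $h\leq l$, inequality \eqref{eq:sandwich} becomes
$$
|R(\phi_z)|\leq C\big(l^{d-2}h^{-d+2}+l^{d+\alpha}h^{-d}\big)\,.
$$

We sum this over $z\in J$ and add \eqref{eq:bulk}. The absolute value of \eqref{eq:split} is then at most
$$
C\big(l^{-1}h^{-d+2}+l^{1+\alpha}h^{-d}\big)\,.
$$
For small $h$ we may take $l=h^{2/(2+\alpha)}$, and both terms in the bracket equal $h^{-d+1+\alpha/(2+\alpha)}$.
\end{proof}

Propositions~\ref{pro:comp} and~\ref{pro:half} are proved in Sections~\ref{sec:comp} and~\ref{sec:half}. Section~\ref{sec:lip}, which is not needed for Theorem~\ref{thm:main}, deals with Lipschitz boundaries.

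\section{Local comparison}\label{sec:comp}

Each of our operators $-h^2\Delta_U$ is diagonalized by a family of eigenfunctions or generalized eigenfunctions $\psi^U_\xi$ with eigenvalues $E^U_\xi$. For $U=\Omega$ these are the $\psi_k$, with eigenvalues $h^2\lambda_k$, and $\int d\xi$ stands for the sum over $k$. For the whole space and the half-space, $\xi$ ranges over $\R^d$ and $\R^d_+$ respectively, $E^U_\xi=|\xi|^2$, and
$$
\psi^{\R^d}_\xi(x)=\frac{\exp(i\xi\cdot x/h)}{(2\pi h)^{d/2}}\,,\qquad
\psi^{\R^d_+}_\xi(x)=\frac{2\exp(i\xi'\cdot x'/h)\sin(\xi_dx_d/h)}{(2\pi h)^{d/2}}\,.
$$
Functions on $U$ are extended by zero, and norms and scalar products are those of $L^2(\R^d)$. For $v$ of bounded support, Parseval's identity reads
\begin{align}
\int|(\psi^U_\xi,v)|^2\,d\xi&=\int_U|v|^2\,dx&&\text{if }v\in L^2(\R^d)\,,\label{eq:pars0}\\
\int E^U_\xi\,|(\psi^U_\xi,v)|^2\,d\xi&=h^2\|\nabla v\|^2&&\text{if }v\in H^1_0(U)\,.\label{eq:pars1}
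\end{align}
The error term will be controlled by a well-known bound on the particle density.

\begin{lemma}\label{lem:rho}
The function $\rho_U(x)=\int_{\{E^U_\xi<1\}}|\psi^U_\xi(x)|^2\,d\xi$ satisfies $\rho_U\leq Ch^{-d}$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
For $\R^d$ and half-spaces this is clear from the formulas above. For $\Omega$ we use that the Dirichlet heat kernel of an open set is bounded by the free heat kernel \cite[Section 2.1]{Davies89}. On the diagonal this says
$$
\sum_k\exp(-t\lambda_k)\,|\psi_k(x)|^2\leq(4\pi t)^{-d/2}\,,\qquad t>0\,.
$$
Take $t=h^2$ and keep only the terms with $h^2\lambda_k<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:comp}]
We use $v_\xi=\phi\,\psi^U_\xi$ as a trial function for $H_V$. Near $\supp\phi$ the function $\psi^U_\xi$ is an $H^1$-limit of functions $u_n\in C_0^\infty(U)$. Each $\phi u_n$ is Lipschitz with compact support in $U\cap\supp\phi\subset V$. Hence $v_\xi\in H^1_0(V)$, and likewise $\phi^2\psi^U_\xi\in H^1_0(U)$.

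Test the equation $-h^2\Delta\psi^U_\xi=E^U_\xi\psi^U_\xi$ with $\phi^2\psi^U_\xi$. By the pointwise identity
$|\nabla(\phi\psi)|^2=\operatorname{Re}\nabla(\phi^2\overline\psi)\cdot\nabla\psi+|\psi|^2|\nabla\phi|^2$, this gives the familiar IMS formula
$$
h^2\|\nabla v_\xi\|^2=E^U_\xi\|v_\xi\|^2+h^2\|\psi^U_\xi\nabla\phi\|^2\,.
$$
Combining it with \eqref{eq:pars0} and \eqref{eq:pars1} for the set $V$, we find
$$
(1-E^U_\xi)\|v_\xi\|^2-h^2\|\psi^U_\xi\nabla\phi\|^2=\|v_\xi\|^2-h^2\|\nabla v_\xi\|^2\leq\int(1-E^V_\eta)_+\,|(\psi^V_\eta,v_\xi)|^2\,d\eta\,.
$$
Now integrate over $\{\xi:E^U_\xi<1\}$. On the right we interchange the integrals and note that, by \eqref{eq:pars0} for the set $U$,
$$
\int|(\psi^V_\eta,v_\xi)|^2\,d\xi=\int|(\psi^U_\xi,\phi\,\psi^V_\eta)|^2\,d\xi\leq\|\phi\,\psi^V_\eta\|^2\,.
$$
Since $e_U=\int(1-E^U_\xi)_+|\psi^U_\xi|^2\,d\xi$, and similarly for $V$, the result is
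$$
\int\phi^2e_U\,dx-h^2\int|\nabla\phi|^2\rho_U\,dx\leq\int\phi^2e_V\,dx\,.
$$
Lemma~\ref{lem:rho} finishes the proof.
\end{proof}

This computation descends from those of Berezin \cite{Berezin72} and Kr\"oger \cite{Kroger94}, and it is a form of the averaged variational principle of Harrell and Stubbe. They use that principle in \cite[Section 4]{HS18} to compare a domain with an enclosing box. The case $(U,V)=(\R^d,\Omega)$, with one cutoff for the whole interior, is contained in \cite[Theorem 2.1]{HPS21}. The trial functions $\phi\,\psi^U_\xi$ for the two model domains also occur in \cite{FG11}. What shortens the proof here is that $\Omega$ may stand on either side of the inequality, so that the traces $\tr(\phi H_\Omega\phi)_-$ are never needed.

\section{Local asymptotics in a half-space}\label{sec:half}

The calculation below is essentially the one in \cite[Section 2.3]{FG11}, with the Hausdorff--Young inequality in place of Bessel functions.

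\begin{proof}[Proof of Proposition \ref{pro:half}]
We may assume $\Pi=\R^d_+$. In \eqref{eq:ehalf} we write $2\sin^2s=1-\cos2s$ and integrate over $\xi'$. For $x_d>0$ this gives $e_\Pi(x)=h^{-d}\big(L_d-K(x_d/h)\big)$, where
$$
K(t)=\frac{L_{d-1}}{2\pi}\int_\R g(s)\cos(2ts)\,ds\,,\qquad g(s)=(1-s^2)_+^{(d+1)/2}\,.
$$
The function $K$ is bounded and even. As $d\geq2$, the derivative $g'$ is absolutely continuous on $\R$ and $|g''(s)|\leq C(1-s^2)^{-1/2}$ for $|s|<1$. So $g''\in L^{3/2}(\R)$, and $t^2K(t)\in L^3(\R)$ by the Hausdorff--Young inequality. Since $t^{-1}\in L^{3/2}(1,\infty)$, H\"older's inequality and then Fourier inversion give
$$
\int_0^\infty t\,|K(t)|\,dt<\infty\qquad\text{and}\qquad\int_0^\infty K(t)\,dt=\frac14L_{d-1}\,g(0)=\frac14L_{d-1}\,.
$$
With $w(t)=\int_{\R^{d-1}}\phi^2(x',t)\,dx'$ we conclude that
$$
\Big|\int\phi^2e_\Pi\,dx-W_\Pi(\phi)\Big|=h^{-d+1}\Big|\int_0^\infty K(t)\big(w(ht)-w(0)\big)\,dt\Big|\leq C\,h^{-d+2}\,\|w'\|_\infty\,.
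$$
Finally, $\|w'\|_\infty\leq Cr^{d-1}\|\nabla(\phi^2)\|_\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lipschitz boundaries}\label{sec:lip}

Whether \eqref{eq:weyl} holds for Lipschitz boundaries was asked in \cite{FG11} and answered by Frank and Larson \cite{FL20}. Their result also follows from the argument above.

\begin{theorem}\label{thm:lip}
The expansion \eqref{eq:weyl} holds if $\Omega$ has Lipschitz boundary.
\end{theorem}

\begin{proof}
Fix $M\geq1$ and let $l=Mh$. Constants $C$ will not depend on $M$. Relations \eqref{eq:split}, \eqref{eq:bulk} and \eqref{eq:sandwich} used only that $\partial\Omega$ is Lipschitz. For $p\in\partial\Omega$ put
$$
F_h(p)=\sum_{z\in J:\ \dist(p,Q_z)<l}|R(\phi_z)|\,,
$$
a sum of at most $4^d$ terms. A ball of small radius $r$ centered on $\partial\Omega$ contains surface measure comparable to $r^{d-1}$. Together with $0\leq e_\Omega\leq\rho_\Omega\leq Ch^{-d}$, this shows that for small $h$
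\begin{equation}\label{eq:F}
F_h\leq CM^d\qquad\text{and}\qquad\sum_{z\in J}|R(\phi_z)|\leq C\,l^{-d+1}\int_{\partial\Omega}F_h\,d\sigma\,.
\end{equation}
Consider one of finitely many charts covering $\partial\Omega$, in which $\Omega$ is given by $x_d>f(x')$. By the theorems of Rademacher and Lebesgue, for almost every $p=(p',f(p'))$ the function $f$ is differentiable at $p'$, and $p'$ is a Lebesgue point of $\nabla f$. Let $a$ be the affine function tangent to $f$ at such a point, and let $D=\{|x'-p'|<(1+2\sqrt d)\,l\}$. As $h\to0+$,
$$
\delta:=\sup_D|f-a|=o(l)\,,\qquad\int_D|\nabla f-\nabla a|\,dx'=o(l^{d-1})\,.
$$
For each cube occurring in $F_h(p)$ we apply \eqref{eq:sandwich} with the half-spaces $\{x_d>a(x')\pm\delta\}$. As in Step~3, the volume integrals differ by at most $C\delta l^{d-1}=o(l^d)$, and the surface integrals by at most $C\delta l^{d-2}+\int_D|\nabla f-\nabla a|\,dx'=o(l^{d-1})$. Since $l/h=M$ is fixed, it follows that $\limsup_{h\to0+}F_h(p)\leq CM^{d-2}$. By \eqref{eq:bulk}, \eqref{eq:F} and Fatou's lemma for the uniformly bounded functions $F_h$,
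$$
\limsup_{h\to0+}\,h^{d-1}\Big(|R(\chi)|+\sum_{z\in J}|R(\phi_z)|\Big)\leq\frac CM\,.
$$
The left side of \eqref{eq:split} does not depend on $M$, so letting $M\to\infty$ proves \eqref{eq:weyl}.
\end{proof}

\end{document}
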